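# A short proof of the variational characterisation of optimal stopping for SDEs with generalised drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zervos, Rodosthenous, Lon and Bernhardt characterised the value function for optimal stopping of a one-dimensional SDE with generalised drift. It is the unique solution of a variational inequality with explicit boundary conditions. We prove their theorem from scratch, under the same assumptions. A change of variables turns the inequality and its boundary conditions into an obstacle problem on $[0,1]$. A planar convex hull solves that problem, and one supporting line and one chord identify any solution with the value function. We also obtain a short derivation of the stopping regions for a call on a skew geometric Brownian motion.

## 1. The theorem

Let $J=(a,b)$ with $-\infty\le a<b\le\infty$, and consider

$$X_t=x+\int_J L^z_t\,\nu(dz)+\int_0^t\sigma(X_u)\,dB_u .$$

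Here $B$ is a Brownian motion and $L^z$ is the symmetric local time of $X$. Each endpoint is inaccessible or absorbing, and $I$ consists of $J$ and the absorbing endpoints. The assumptions are those of [ZRLB]:

- $\sigma$ is Borel and nowhere zero, and $\sigma^{-2}\in L^1_{\rm loc}(J)$.
- $\nu$ is a signed Radon measure on $J$ with $|\nu(\{z\})|<1$ for all $z$.
- The discount rate $r$ is Borel, $r\ge r_0>0$, and $r/\sigma^2\in L^1_{\rm loc}(J)$.
- The reward $f:I\to[0,\infty)$ is upper semicontinuous on $J$.

Put

$$D_t=\exp\Big(-\int_0^t r(X_u)\,du\Big),\qquad R_x(\tau)=\mathbb E_x[D_\tau f(X_\tau)],\qquad v(x)=\sup R_x(\tau).$$

The supremum is over all weak solutions started at $x$ and all their stopping times. Since $D_\infty=0$, discounted quantities are taken to be $0$ on $\{\tau=\infty\}$. Write $T_c$ for the hitting time of $c$, and $T_{cd}=T_c\wedge T_d$.

The positive functions $\varphi,\psi$ on $J$ are defined, up to constant factors, by

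$$\mathbb E_x D_{T_c}=\frac{\varphi(x)}{\varphi(c)},\qquad \mathbb E_x D_{T_d}=\frac{\psi(x)}{\psi(d)}\qquad(c\le x\le d).\tag{1}$$

They are constructed in Lemma 1 and extended to $[a,b]$ by their limits. Set

$$\kappa_a=\limsup_{x\downarrow a}\frac{f(x)}{\varphi(x)},\qquad \kappa_b=\limsup_{x\uparrow b}\frac{f(x)}{\psi(x)}.$$

As in [ZRLB, Remark 1], these upper limits include the value at the endpoint when it belongs to $I$.

Let $p$ be the scale function. Call a function *DC* if it is a difference of two convex functions. For a DC function $u$ on $J$, define

$$\partial u=\frac{u'_-}{p'_-},\qquad \mathcal Lu=d(\partial u)-\frac{2ru}{\sigma^2p'_-}\,dx .$$

Thus $\mathcal Lu$ is a signed Radon measure. The variational inequality and its boundary conditions are

$$w\text{ is DC on }J,\qquad w\ge f\text{ on }J,\qquad \mathcal Lw\le0,\qquad \mathcal Lw(\{w>f\}\cap J)=0,\tag{VI}$$

$$\lim_{J\ni x\downarrow a}\frac{w(x)}{\varphi(x)}=\kappa_a,\qquad \lim_{J\ni x\uparrow b}\frac{w(x)}{\psi(x)}=\kappa_b,\qquad w=f\text{ on }I\setminus J.\tag{BC}$$

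In [ZRLB] the measure $\mathcal Lw$ is multiplied by the strictly positive function $\frac12\sigma^2p'_-$. This changes neither its sign nor its null sets.

**Theorem** ([ZRLB, Theorem 3]).

1. *If $\kappa_a,\kappa_b<\infty$, then $v<\infty$ on $I$. Otherwise $v=\infty$ on $J$.*
2. *If $\kappa_a,\kappa_b<\infty$, then $v$ satisfies (VI) and (BC).*
3. *In that case, every $w:I\to[0,\infty)$ satisfying (VI) and (BC) equals $v$.*
4. *Suppose that $\kappa_e=0$ at each inaccessible endpoint $e$, and that $f(e)=\limsup_{x\to e}f(x)$ at each absorbing endpoint $e$. Then $\tau^*=\inf\{t\ge0:v(X_t)=f(X_t)\}$ is optimal for every weak solution.*

At an absorbing endpoint, $v=f$ and stopping at once is optimal. So we only consider starting points in $J$. For the same reason, the assertion "$v=\infty$ on $I$" in [ZRLB] must be read on $J$.

## 2. Previous proofs and what is new

The proof in [ZRLB] changes scale and then invokes Theorems 6.3 and 6.4 of Lamberton and Zervos [LZ], where the work lies. That 49-page paper develops a representation of potentials of additive functionals, a Dynkin formula for DC functions, a characterisation of excessive functions, and a construction for pasting weak solutions. This is the only previous proof of the full theorem that I know of.

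Two other approaches give related descriptions of $v$, and I borrow from both.

- **Concave majorants.** Dynkin and Yushkevich [DY] describe $v$ as a least concave majorant for Brownian motion. Dayanik and Karatzas [DK] and Dayanik [D] extend this to diffusions using the coordinate $\psi/\varphi$. The proof in [DK] obtains concavity of the value by dynamic programming and treats the boundary types separately. Their results on optimal times assume a continuous reward. For smooth functions, the computation in Lemma 3 is familiar from this approach.
- **Harmonic majorants.** Beibel and Lerche [BL] and Christensen and Irle [CI] compare $f$ with combinations of $\varphi$ and $\psi$ and use the associated martingales. This is the idea behind Lemma 2.

The contribution here is the proof, which rests on two choices.

First, we use the compact coordinate $\psi/(\varphi+\psi)$. The numbers $\kappa_a,\kappa_b$ then become the endpoint values of a single upper semicontinuous obstacle, for every type of boundary.

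Second, we solve the obstacle problem before looking at $v$. One verification argument then gives parts 2 and 3 together, and part 4 follows from the same stopping times. We need no dynamic programming, Markov property, potential theory or Itô formula for $v$.

We use only the following background.

**(A)** Weak solutions exist and have paths continuous in $[a,b]$. The function $p$ is DC, and $p'_-$ is positive and locally bounded away from zero. Until $X$ leaves $J$, we have $dp(X)=(\sigma p'_-)(X)\,dB$. See [ES, §4.3].

**(B)** For a continuous local martingale, the occupation formula holds, and so does Itô's formula for $C^1$ functions with locally absolutely continuous derivative. See [RY, §VI.1].

**(C)** Linear ODE systems with locally integrable coefficients have unique global solutions for given initial data. A function is DC if and only if it is locally absolutely continuous and has a left derivative of locally bounded variation.

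## 3. Proof of the theorem

### Step 1. The coordinate

Let $\mathcal H=\{u:\mathcal Lu=0\}$. The equation $\mathcal Lu=0$ is a linear system for $(u,\partial u)$. By (C), $\mathcal H$ is two-dimensional, and its elements are determined by the value of $(u,\partial u)$ at any one point.

For $u\in\mathcal H$, the function $F=u\circ p^{-1}$ satisfies $F'\circ p=\partial u$ and $F''\circ p=2ru/(\sigma p'_-)^2$ almost everywhere. By (A) and (B), as long as $X$ is in $J$, the integral $\int_0^t r(X)\,du$ is finite and $D_tu(X_t)$ is a local martingale. For $c<x<d$ in $J$, this local martingale is bounded up to $T_{cd}$ and tends to $0$ on $\{T_{cd}=\infty\}$. Hence, for every weak solution,

$$\mathbb E_x[D_\tau u(X_\tau)]=u(x)\qquad(u\in\mathcal H,\ \tau\le T_{cd}).\tag{2}$$

**Lemma 1.** *There are positive $\varphi,\psi\in\mathcal H$ satisfying (1), with $\varphi$ strictly decreasing and $\psi$ strictly increasing. The ratio $\psi/\varphi$ increases from $0$ to $\infty$.*

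*Proof.* Let $u_c\in\mathcal H$ have $u_c(c)=0$ and $\partial u_c(c)=1$. Since $\partial u_c$ increases wherever $u_c>0$, we have $u_c>0$ on $(c,b)$. For $c<x<d$, identity (2) gives

$$\frac{u_c(x)}{u_c(d)}=\mathbb E_x[D_{T_d};\,T_d<T_c]\ \uparrow\ \mathbb E_xD_{T_d}\in(0,1)\qquad(c\downarrow a),$$

because a path that reaches $d$ has not been absorbed at $a$ before.

Fix $o\in J$. It follows that $u_c/u_c(o)$ converges pointwise to a positive, strictly increasing function $\psi$ satisfying (1). Since $\mathcal H$ is finite-dimensional, $\psi\in\mathcal H$. The construction of $\varphi$ is symmetric.

Let $\theta=\lim_{c\downarrow a}\psi(c)/\varphi(c)$. The function $u_c$ is a multiple of $\psi-\frac{\psi(c)}{\varphi(c)}\varphi$. Letting $c\downarrow a$ shows that $\psi$ is a multiple of $\psi-\theta\varphi$, so $\theta=0$. Symmetrically, $\varphi/\psi\to0$ at $b$. ∎

Define

$$h=\varphi+\psi,\qquad s=\psi/h,\qquad E=\{x\in[a,b]:h(x)<\infty\}.$$

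By Lemma 1, $s$ extends to an increasing homeomorphism $[a,b]\to[0,1]$.

As $c\downarrow a$, we have $T_c\uparrow T_a$ and $D_{T_c}\downarrow D_{T_a}$. Thus $\mathbb E_xD_{T_a}=\varphi(x)/\varphi(a)$, and similarly at $b$. Consequently

$$J\subseteq E\subseteq I,\qquad D_{T_e}=0\ \text{ a.s. for each endpoint }e\notin E.\tag{3}$$

Every $u\in\mathcal H$ is a combination of $\varphi$ and $\psi$, so it extends continuously to $E$. By bounded convergence, **(2) holds for all $c<x<d$ in $E$**.

For a function $u$ on $J$, define $\hat u$ on $(0,1)$ by

$$\hat u(s(x))=u(x)/h(x).$$

Then $\hat\varphi(y)=1-y$ and $\hat\psi(y)=y$. So $\mathcal H$ corresponds exactly to the affine functions.

Define $g$ on $[0,1]$ by $g\circ s=f/h$ on $E$, and $g=0$ at the remaining points, of which there are at most two. Let $G$ be the upper semicontinuous envelope of $g$. Since $\varphi/h\to1$ at $a$ and $\psi/h\to1$ at $b$,

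$$G=g=\hat f\ \text{ on }(0,1),\qquad G(0)=\kappa_a,\qquad G(1)=\kappa_b.$$

### Step 2. Lines and chords

**Lemma 2.** *Let $x\in J$ and let $\ell$ be an affine function.*

*(a) If $\ell\ge g$ on $[0,1]$, then $v(x)\le h(x)\,\ell(s(x))$.*

*(b) If $c<x<d$ are in $E$ and $\ell=g$ at $s(c)$ and $s(d)$, then $R_x(T_{cd})=h(x)\,\ell(s(x))$.*

*Proof.* Let $u=h\cdot(\ell\circ s)\in\mathcal H$. In (b), we have $u=f$ at $c$ and $d$, so (2) gives the claim.

In (a), we have $u\ge f$ on $E$. Take compact intervals $[c_n,d_n]$ around $x$ that increase to $E$. Given a stopping time $\tau$, put $\tau_n=\tau\wedge T_{c_nd_n}$. Then $R_x(\tau_n)\le u(x)$ by (2).

By (3), on $\{D_\tau>0\}$ the path up to $\tau$ lies in a compact subset of $E$. So for large $n$, the time $\tau_n$ is either $\tau$ or the absorption time. In both cases $X_{\tau_n}=X_\tau$ and $D_{\tau_n}\ge D_\tau$. Fatou's lemma gives $R_x(\tau)\le u(x)$. ∎

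**Proof of part 1.** If $\kappa_a,\kappa_b<\infty$, then $G$ is finite and upper semicontinuous on $[0,1]$, hence bounded. Lemma 2(a) gives $v\le h\max G$ on $J$.

If $\kappa_a=\infty$, then $R_x(T_c)=\varphi(x)f(c)/\varphi(c)$ is unbounded as $c\downarrow a$, so $v(x)=\infty$. The case $\kappa_b=\infty$ is symmetric. ∎

From now on assume $\kappa_a,\kappa_b<\infty$. The hypotheses of part 4 imply this.

### Step 3. The obstacle problem

Say that $W:[0,1]\to\mathbb R$ *solves* (O) if

> $W$ is continuous and concave, $W\ge G$ with equality at $0$ and $1$, and $W$ is affine on each component of $\{W>G\}$.

The set $\{W>G\}$ is open because $G$ is upper semicontinuous.

**Lemma 3.** *A function $w$ on $J$ satisfies (VI) and the two limits in (BC) if and only if $\hat w$ extends to a solution of (O).*

*Proof.* Let $u$ be DC. Since $\mathcal Lh=0$ and $\partial u\,dh=\partial h\,du$, the product rule gives

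$$d(h\,\partial u-u\,\partial h)=h\,\mathcal Lu.\tag{4}$$

In particular, $\omega=h\,\partial\psi-\psi\,\partial h$ is constant. We have $s'_-=\omega p'_-/h^2$, so $\omega>0$ and $s$ is locally bi-Lipschitz on $J$.

Thus $w$ is locally absolutely continuous and left differentiable if and only if $\hat w$ is. In that case the chain rule gives

$$\omega\,\hat w'_-\circ s=h\,\partial w-w\,\partial h.\tag{5}$$

The functions $w$, $\partial h$, $h$, $1/h$, $p'_-$ and $1/p'_-$ then all have locally bounded variation. By (5) and (C), $w$ is DC if and only if $\hat w$ is. When they are, (4) and (5) give

$$\omega\,d(\hat w'_-\circ s)=h\,\mathcal Lw.\tag{6}$$

So $\mathcal Lw\le0$ means that $\hat w$ is concave, and $\mathcal Lw$ vanishes on an open interval exactly when $\hat w$ is affine on its image. Finally, $w\ge f$ on $J$ means $\hat w\ge G$ on $(0,1)$, and the limits in (BC) mean $\hat w(0+)=G(0)$ and $\hat w(1-)=G(1)$. ∎

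**Lemma 4.** *Problem (O) has a solution.*

*Proof.* The set $C_0=\{(y,t):0\le y\le1,\ 0\le t\le G(y)\}$ is compact, and hence so is its convex hull $C$. Put

$$W(y)=\max\{t:(y,t)\in C\}.$$

This function is concave and upper semicontinuous, hence continuous on $[0,1]$. Clearly $W\ge G$. A point of $C$ above $0$ is a convex combination of points of $C_0$ above $0$, so $W(0)=G(0)$. Likewise $W(1)=G(1)$.

If $W(y)>G(y)$, then $(y,W(y))$ belongs to $C\setminus C_0$, so it lies strictly inside a segment contained in $C$. By maximality, the segment is not vertical. The graph of the concave function $W$ lies on or above the segment and touches it at an inner point, so it contains the segment. Thus $W$ is affine near $y$. ∎

### Step 4. Verification

**Lemma 5.** *If $W$ solves (O), then $\hat v=W$ on $(0,1)$.*

*Proof.* Fix $x\in J$ and put $y=s(x)$. Lemma 2(a), applied to a supporting line of $W$ at $y$, gives $v(x)\le h(x)W(y)$. If $W(y)=G(y)$, then $\tau=0$ attains this bound.

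Otherwise, let $(s(c),s(d))$ be the component of $\{W>G\}$ containing $y$. On its closure $W$ is affine, and $W=G$ at both ends. Choose $c_n\in E\cap[c,x)$ with

$$c_n\to c,\qquad g(s(c_n))\to G(s(c))$$

as follows.

- If $c\in E$ and $g(s(c))=G(s(c))$, take $c_n=c$. This covers every $c\in J$.
- Otherwise $c=a$, and $G(0)$ is the upper limit of $g$ from within $(0,1)$. Take $c_n\in J$ realising it.

Choose $d_n\in E\cap(x,d]$ in the same way. The chords of $g$ over $[s(c_n),s(d_n)]$ converge at $y$ to $W(y)$. By Lemma 2(b),

$$R_x(T_{c_nd_n})\to h(x)W(y).\tag{7}$$

Hence $v(x)=h(x)W(y)$. ∎

**Proof of parts 2 and 3.** By Lemmas 4 and 5, $\hat v$ extends to a solution of (O), and there is no other solution. Lemma 3 turns these two statements into parts 2 and 3. ∎

**Proof of part 4.** The hypotheses give $g=G$ at $0$ and $1$. At an inaccessible endpoint both vanish. At an absorbing endpoint $f$ is upper semicontinuous, and so is $f/h$, whether or not $h$ is finite there.

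If $v(x)=f(x)$, then $\tau^*=0$ is optimal. Otherwise use the notation of Lemma 5. We have $v>f$ on $(c,d)$ and $v=f$ on $\{c,d\}\cap I$. Therefore $\tau^*=T_{cd}$, and $\tau_n:=T_{c_nd_n}\le\tau^*$.

Since $g=G$, either $c_n=c$ for all $n$, or $c\notin E$ and $g(s(c_n))\to0$. The same holds for $d_n$. So there are constants $\varepsilon_n\to0$ such that $f(X_{\tau_n})\le\varepsilon_nh(X_{\tau_n})$ on $\{\tau_n<\tau^*\}$. By (2),

$$R_x(\tau_n)\le R_x(\tau^*)+\varepsilon_nh(x).$$

Now (7) gives $v(x)\le R_x(\tau^*)$. ∎

This completes the proof of the theorem.

**Remark.** The set $E$ can be smaller than $I$. For Brownian motion absorbed at $0$, with $r(x)=\frac12+x^{-2}$ on $(0,\infty)$, we have $\varphi(x)=e^{-x}(1+1/x)$. So the assertion in [ZRLB, Lemma 2] that $\varphi$ is finite at an absorbing left endpoint needs an extra hypothesis. The proof above shows that the theorem needs none.

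## 4. Application: a call on a skew geometric Brownian motion

This section is not needed for the theorem. It shows that the same picture gives the classification of stopping regions obtained in Sections 4–7 of [ZRLB]. Let

$$dX=\lambda X\,dt+\beta\,dL^z+\sigma X\,dB\ \text{ on }(0,\infty),\qquad f(x)=(x-K)^+,$$

with constants $\sigma\ne0$, $z,K>0$, $0<|\beta|<1$ and $r>\max(\lambda,0)$.

Away from $z$, the measure $\mathcal Lu$ has the sign of $\frac12\sigma^2x^2u''+\lambda xu'-ru$. Its atom at $z$ has the sign of $(1+\beta)u'_+(z)-(1-\beta)u'_-(z)$.

Let $m<0$ and $n>1$ be the roots of $\frac12\sigma^2k(k-1)+\lambda k=r$. Then $\psi(x)=x^n$ for $x\le z$, and $\psi(tz)=z^nq(t)$ for $t\ge1$, where

$$q(t)=At^n+(1-A)t^m,\qquad q'(1)=n\,\frac{1-\beta}{1+\beta}.$$

The second equation determines $A>0$. For $t>1$, the difference $q(t)-t^n$ has the sign of $-\beta$.

Here $\kappa_a=\kappa_b=0$, so it is optimal to stop on entering $S=\{v=f\}$. Let $\alpha$ be the least maximiser of $f/\psi$, and put

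$$x_c=\frac{rK}{r-\lambda},\qquad x_0=\frac{nK}{n-1}.$$

We have $x_c<x_0$ because $\lambda n<r$. The function $(x-K)/x^n$ increases strictly up to $x_0$ and decreases strictly afterwards.

For $\beta<0$, define

$$\rho=\inf_{t>1}\frac{q(t)-1}{t-1}\ge n,\qquad z_-=\frac{\rho K}{\rho-1}\le x_0,\qquad z_\beta=\frac{q'(1)K}{q'(1)-1}.$$

For $\beta>0$, define

$$N(z)=\max_{t\ge1}\frac{tz-K}{z^nq(t)}.$$

**Proposition.**

*(i) Let $\beta<0$. Then $\alpha>z$ if $z<z_-$, and $\alpha=z\wedge x_0$ otherwise. If $z_-\le z<x_c$, then $S=\{z\}\cup[\xi,\infty)$ for some $\xi\ge x_c$. In all other cases $S=[\alpha,\infty)$. The exceptional range of $z$ is nonempty if and only if $z_\beta<x_c$. If it is empty, then $z_-=z_\beta$.*

*(ii) Let $\beta>0$. The equation $N(z)=(x_0-K)/x_0^n$ has a unique root $z_+>x_0$. If $z<z_+$, then $S=[\alpha,\infty)$ with $\alpha>z$. If $z\ge z_+$, then $S=[x_0,\gamma]\cup[\zeta,\infty)$ with $x_0\le\gamma<z<\zeta$.*

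*Proof.* Let $\Gamma=\max f/\psi$. Lemma 2(a) gives $v\le\Gamma\psi$. By (1), equality holds at and to the left of every maximiser. Hence $\min S=\alpha>K$. The set $S$ is unbounded, since otherwise (O) would make $v$ a multiple of the decreasing function $\varphi$ near infinity.

Call the components of $(\alpha,\infty)\setminus S$ *gaps*. On $(K,\infty)$, the measure $\mathcal Lf$ has the sign of $x_c-x$ away from $z$, and an atom with the sign of $\beta$ at $z$. Let $P\subset(K,\infty)$ be the set where this sign is positive. Identity (6) has two consequences.

- $P\cap S=\emptyset$. At a point of $s(P)$, the function $G$ is locally strictly convex or has a convex corner. It therefore cannot touch a supporting line of $W$ from below.
- Every gap meets $P$. Otherwise $G$ would be concave over the gap, and would lie on or above its chord $W$.

(i) Here $P=(K,x_c)\setminus\{z\}$. So a gap exists exactly when $\alpha=z<x_c$. It is then unique and contains $(z,x_c)$.

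Since $\psi(x)\ge x^n$, we have $\alpha=x_0$ when $z\ge x_0$. When $z<x_0$, we have $\alpha\ge z$. Equality holds exactly when $z>K$ and

$$1+(t-1)\frac{z}{z-K}\le q(t)\qquad\text{for all }t>1,$$

that is, when $z\ge z_-$.

Finally, $\rho\le q'(1)$ gives $z_-\ge z_\beta$. If this inequality is strict, the infimum $\rho$ is attained at some $t>1$. For $z=z_-$, both $z$ and $tz$ then maximise $f/\psi$, while points just to the right of $z$ do not. So there is a gap, which forces $z_-<x_c$. Thus either $z_-=z_\beta$ or $z_\beta<z_-<x_c$, and the last two assertions follow.

(ii) Here $z\notin S$. If $\alpha>z$, then $P$ does not meet $(\alpha,\infty)$, so there is no gap. If $\alpha<z$, then $\alpha=x_0$ and $P\cap(\alpha,\infty)=\{z\}$. There is then exactly one gap, and it contains $z$.

The second case occurs exactly when $z>x_0$ and $N(z)\le(x_0-K)/x_0^n$. On $[x_0,\infty)$, the function $N$ is continuous because $z^nN(z)$ is convex. It decreases strictly because each $(tz-K)/z^n$ does, and $N(z)=O(z^{1-n})$. Also $N(x_0)>(x_0-K)/x_0^n$, because $\alpha>z$ when $z=x_0$. This gives the unique threshold $z_+$. ∎

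At an end of a gap other than $z$, the chord $W$ is tangent to $G$. This yields the smooth-fit equations of [ZRLB] for $\xi$, $\gamma$ and $\zeta$. We do not repeat their further analysis of those equations.
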